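# Nested Search without Obligatory Inspection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2026) shows that an index policy solves search on a tree when the tree is known and a box can be claimed only after all its stages are inspected. I drop both requirements. For every fixed $\varepsilon>0$, I construct a polynomial-time policy that earns at least $(1-\varepsilon)R-C$, up to an inverse polynomial term, whenever some policy has expected prize $R$ and expected search cost $C$. The depth and branching of the tree are unrestricted. Under a standard complexity assumption, there is no fully polynomial scheme and no multiplicative guarantee for the net payoff.

## 1 Introduction

In the nested search problem of Zhang (2026), boxes are the terminal nodes of a tree. The agent pays to inspect nodes from the root downward, and each inspection informs her about all the boxes below it. The main theorem of that paper is that an index policy is optimal. It rests on two restrictions that the paper proposes to relax: inspection is obligatory, and the tree is known in advance. Yet a house buyer who has seen the street may skip the survey, and she may learn which houses are for sale only on arrival.

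The first restriction is the serious one. Even with one stage, optional inspection destroys the index solution (Doval, 2018) and makes the problem NP-hard (Fu, Li and Liu, 2023). Nesting adds a new difficulty. An error made deep in the tree is passed on to every ancestor, so solving one level at a time gives a loss that grows with depth. I show that this accumulation can be avoided.

**Results.** Theorem 1 gives an approximation scheme for trees of any depth. The tree may be random, and any final segment of a box's stages may be optional. The policy does essentially as well as a fully optimizing agent who pays a tax $\varepsilon$ on her prize.

The proof has three parts. I first solve trees with boundedly many decisions on each path (Lemmas 2 and 3). I then compress the frequently visited part of an arbitrary tree to that form (Lemma 4). Finally, I search the rarely visited subtrees by an index policy (Lemmas 5 and 6). A subtree that is rarely used can be used more often, and this makes up for the loss incurred inside it.

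Theorem 2 gives matching limits. The running time cannot be polynomial in $1/\varepsilon$, even at depth two. No fixed fraction of the net payoff can be guaranteed, even at depth three.

**Literature review.**

*Index policies.* The solution of Weitzman (1979) extends to branching processes (Weiss, 1988; Keller and Oldale, 2003), to several stages (Kleinberg, Waggoner and Weyl, 2016; Bowers and Waggoner, 2024; Vu et al., 2026), and to trees (Boodaghians et al., 2020; Yang et al., 2025; Zhang, 2026). In these models, inspecting never forfeits a claim.

*Optional inspection.* The closest results are the $(1-\varepsilon)$-approximations of Fu, Li and Liu (2023) and Beyhaghi and Cai (2023). Beyhaghi, Han and Luqman (2026) extend them to several selections. All three concern independent one-stage boxes and use the dynamic programming framework of Fu, Li and Xu (2018). For independent alternatives with several stages, Bowers, Lindgren and Waggoner (2025) obtain $1/2-\varepsilon$ of the optimum, and Chawla, Christou and Dang (2025) obtain $1-1/e$. These guarantees are multiplicative, so they are not implied by mine. Theorem 2 shows that they cannot extend to shared stages, for which I know of no earlier guarantee.

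*Methods.* Merging nodes with nearly equal fractional values comes from Garg, Konjevod and Ravi (2000). Combining rounding with cutting planes comes from Carr et al. (2000). Lemma 3 uses the reward shaping of Ng, Harada and Russell (1999). The first-hit decomposition in Lemma 5 is familiar from Benjamini, Pemantle and Peres (1995).

**Outline.** Section 2 presents the model, Section 3 the policy, and Section 4 the lower bounds. Section 5 discusses the scope of the results and Section 6 concludes. The Appendix contains the remaining proofs.

## 2 Model

### 2.1 Tree structure

There is a rooted tree of $N$ *states*. Each state $s$ has a *claim value* $m_s\in[0,1]$. A nonterminal state also has a cost $c_s\ge0$, and its children are partitioned into *outcomes* with given positive probabilities. Nature draws one outcome for each nonterminal state, independently.

The root $s_0$ has zero cost and zero claim value, and it is *present*. Any other state is present if its parent is present and it belongs to the outcome drawn there. I write $u\succ s$ if $u$ is a proper descendant of $s$. Let $\mu(u|s)$ be the probability that $u$ is present given that $s$ is, and let $\mu(u)=\mu(u|s_0)$.

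### 2.2 Search

Initially only the root is *available*. Inspecting an available nonterminal state costs $c_s$ and replaces it by the states of its outcome. At any time the agent may stop, and either claim one available state for $m_s$ or take nothing.

**Assumption 1.** For each nonterminal $s$ with random outcome $b$, $m_s\le \mathbb E[\max_{u\in b}m_u]$.

This says that an inspection does no harm apart from its cost.

### 2.3 Policy

A policy $\chi$ chooses actions adaptively and may randomize. Let $R(\chi)$ be its expected prize and $C(\chi)$ its expected cost. Its payoff is $R(\chi)-C(\chi)$, and $V$ denotes the highest payoff. No optimal policy inspects a state with $c_s>1$, so I treat such states as terminal.

### 2.4 Discussion of modeling choices

**Optional stages.** Take the model of Zhang (2026), with finitely supported signals and prizes scaled to be at most 1. Make any initial segment of each box's stages mandatory and the rest optional.

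A state is a node together with the signals of its proper ancestors. The last inspection of a box leads to a terminal state. Let $m_s$ be the highest conditional expected prize among the boxes reached through $s$ whose mandatory stages are complete, or zero if that is larger. The law of iterated expectations gives Assumption 1. Obligatory inspection is the case in which $m_s=0$ at all nonterminal states.

**Random trees.** Different outcomes may contain different numbers of children, with different costs and subtrees.

**Input.** The states and their rational data are listed explicitly.

## 3 Near-optimal policy

### 3.1 Index policy and main result

I first recall the solution under obligatory inspection.

**Definition 1.** For terminal $s$, let $\sigma_s=\kappa_s=m_s$. For nonterminal $s$, let $M_s$ be the highest $\kappa_u$ in its outcome. Its *index* and *capped value* are
$$\sigma_s=\min\{\sigma\ge0:\mathbb E(M_s-\sigma)^+\le c_s\},\qquad \kappa_s=\min\{\sigma_s,M_s\}.$$
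The *index policy* selects an available state of highest index. It stops if this index is zero. Otherwise it claims the state if it is terminal and inspects it if not.

**Lemma 1** (Zhang, 2026, for a fixed tree). *Under obligatory inspection, the index policy is optimal from any set $F$ of available states. It earns $\Phi(F)=\mathbb E\max_{s\in F}\kappa_s$.*

The main result removes the obligation to inspect.

**Theorem 1.** *Fix $\varepsilon>0$. There is a randomized algorithm that, given an instance satisfying Assumption 1 and $\zeta>0$, runs in time polynomial in the input length and $1/\zeta$ and implements a policy $\chi^*$ with*
$$R(\chi^*)-C(\chi^*)\ \ge\ (1-\varepsilon)R(\chi)-C(\chi)-\zeta\qquad\text{for every policy }\chi .$$
*In particular, $\zeta=\varepsilon$ gives a payoff of at least $V-2\varepsilon$.*

Expectations include the algorithm's own coins. The degree of the polynomial depends only on $\varepsilon$.

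### 3.2 Trees with few decisions

A *layered problem* has items of levels $0,\dots,D$. An item of level 0 is a prize in $[0,1]$. An item of level $j\ge1$ has a menu of actions. Taking one uses up the item, costs a nonnegative amount, and yields an independent random list of items of level $j-1$. The agent starts with one item of level $D$ and receives her best prize less her costs.

The problem has *size* $n$ if it has at most $n$ item types and actions, every play creates at most $n$ items, and the lists can be sampled in time polynomial in $n$.

**Lemma 2.** *For fixed $D$ and $\varepsilon$, a randomized polynomial-time policy earns at least $V-\varepsilon$ in any layered problem.*

Working upward, I show that each level can be replaced by a catalogue of bounded size. The next lemma makes the error relative, so that rare prizes are not lost. It does not use Assumption 1.

**Lemma 3.** *Fix $D$ and $\varepsilon$. Suppose some states are marked, at most $D$ on any path, and $c_s=m_s=0$ for all unmarked states. Let $P$ be the expected highest claim value among present states. A randomized policy with running time polynomial in the input length and $1/\zeta$ earns at least $V-\varepsilon P-\zeta$.*

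### 3.3 Trees of arbitrary depth

Let $K_0=1/\varepsilon$ be an integer, at least 20. I prove Theorem 1 with $11\varepsilon$ in place of $\varepsilon$. Put $\alpha=1-3\varepsilon$, $\beta=\varepsilon^5$ and $K=K_0^2$.

The *reduced form* $z=(x,y)$ of a policy lists the probabilities $x_s$ of inspecting and $y_s$ of claiming $s$, given that $s$ is present. I may assume that the root is inspected. Then $z$ is nonnegative, $x_s=0$ at terminal states, and
$$x_{s_0}=1,\quad y_{s_0}=0,\quad x_s+y_s\le x_{\mathrm{parent}(s)},\quad q_s:=\sum_{u\succ s}\mu(u|s)y_u\le x_s. \tag{1}$$
Call any $z$ with these properties a *candidate*. Write $R(z)=\sum\mu(s)m_sy_s$ and $C(z)=\sum\mu(s)c_sx_s$. A candidate need not come from a policy. I will either nearly attain its payoff or refute it. A *cut* is a linear inequality that the candidate violates and every reduced form satisfies.

Fix a candidate. For $k\in\{1,\dots,K\}$, call the numbers $\beta^{k+iK}$, $i\in\mathbb Z$, *thresholds*. Call $s$ *borderline* if $\eta\le x_s<\eta/\beta$ for some threshold $\eta$. A state is borderline for at most one $k$. I choose $k$ so that borderline states contribute at most $\varepsilon^2C(z)$ to $C(z)$.

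**Definition 2.** Let $x_r>0$, and let $\eta_r$ be the largest threshold not exceeding $\beta x_r$.

- A state $s\succeq r$ is *inner* if $x_s\ge\eta_r$.
- An *exit* is a child of an inner state that is not itself inner.
- An inner $s\ne r$ is a *head* if $\lfloor\log_{1+\varepsilon}(x_r/x_s)\rfloor$ exceeds the same quantity for its parent. Otherwise it is *passive*.

The *truncated tree* consists of the inner states and the exits, with the exits terminal.

Since $\eta_r>\beta^{K+1}x_r$, the number of heads on a path is bounded in terms of $\varepsilon$.

I move claims from passive states down to heads and exits. In each outcome, fix a *best* state, one with the highest claim value. Let $\tilde y_s=y_s+\tilde y_u$ if $s$ is best in an outcome of a passive parent $u$, and $\tilde y_s=y_s$ otherwise. By Assumption 1 and Jensen's inequality, for all $\lambda\ge0$,
$$\sum_{\text{heads, exits}}\mu(s|r)\tilde y_s(m_s-\lambda)^+\ \ge \sum_{s\ne r\text{ inner or exit}}\mu(s|r)y_s(m_s-\lambda)^+. \tag{2}$$
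The *target* is $t_s=\tilde y_s$ for a head and $t_s=\tilde y_s+q_s$ for an exit. From here on, probabilities are conditional on $r$ being present.

**Lemma 4.** *In time polynomial in the input length and $1/\xi$, one can find with high probability either a cut or a policy in the truncated tree that first inspects $r$ and satisfies*
$$\Pr(\text{inspect }s)\le(1+\varepsilon)^2\mu(s|r)\,x_s/x_r+\xi\quad\text{for inner }s,$$
$$\Pr(\text{claim }s)\ge(1-\varepsilon)\mu(s|r)\,t_s/x_r-\xi\quad\text{for heads and exits }s.$$

A claim on an exit may stand for a prize somewhere below it, and that prize still has to be found. To study this, give each exit numbers $w_s$ and $p_s$, both positive or both zero. In the *auxiliary instance*, inspection is obligatory and the inner states keep their costs. Exit $s$ is a free box that contains $w_s$ with probability $p_s$ and zero otherwise. Indexes and capped values now refer to this instance. Let $H=\mathbb EM_r$.

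**Lemma 5.** *Consider a policy that first inspects $r$, inspects only inner states, and finally names at most one available exit $W$. Suppose it inspects $v$ with probability $\mu(v|r)x'_v$, and that $\Pr(W=s)\le\omega\,\mu(s|r)p_s$ for all exits $s$. Let $Z$ be the highest capped value among the states available at the end, and let $w_W=0$ if no exit is named. For any $\delta_v\in(0,1/2]$,*
$$\mathbb E(w_W-Z)^+\le\Big(2\delta_r+\frac{\omega}{\delta_r}\Big)H+\sum_{v\ne r\text{ inner}}\mu(v|r)c_v\Big(2\delta_vx'_v+\frac{\omega}{\delta_v}\Big).$$

When $\omega$ is small, continuing with the index policy therefore recovers almost all the value of the named exit. The bound does not depend on depth.

Let $\tau_u=5/\varepsilon$ for borderline states and $\tau_u=1+3\varepsilon$ otherwise. Define
$$G_s(\lambda)=\alpha\sum_{u\succ s}\mu(u|s)y_u(m_u-\lambda)-\sum_{u\succeq s}\mu(u|s)\Big(\tau_uc_ux_u+\frac{\zeta}{3N}\Big).$$
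The *payoff at price $\lambda$* is the payoff when every claim is charged $\lambda$.

**Lemma 6.** *Let $\lambda\ge0$ and $G_r(\lambda)>0$. In polynomial time, one can find with high probability either a cut or a policy for the subtree at $r$ whose payoff at price $\lambda$ is at least $G_r(\lambda)/x_r$.*

The same factor $\alpha$ appears at every level of the recursion, so losses do not compound.

**Proof of Theorem 1.** Let $f(z)=\alpha R(z)-(1+8\varepsilon)C(z)$. By the choice of $k$, $G_{s_0}(0)\ge f(z)-\zeta/3$. Given a candidate, Lemma 6 thus returns a cut or a policy with payoff at least $f(z)-\zeta/3$. If $G_{s_0}(0)\le0$, stopping at once suffices.

For each multiple $f_0$ of $\zeta/3$ in $[0,1]$, in decreasing order, run the ellipsoid method on the candidates with $f(z)\ge f_0$, using Lemma 6 for separation. The cuts have polynomial encoding length, uniformly in $z$. After polynomially many calls, the method therefore either obtains a policy or shows that no such candidate satisfies the cuts generated (Grötschel, Lovász and Schrijver, 1988, Chapter 6). The latter cannot happen if some reduced form has $f\ge f_0$. So the first policy obtained earns at least $\max_\chi f(\chi)-2\zeta/3$.

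Make the total failure probability at most $\zeta/(3N+3)$. Payoffs are at least $-N$, so failures cost at most $\zeta/3$. Finally, only policies with $C(\chi)\le R(\chi)$ matter, and for these $f(\chi)\ge(1-11\varepsilon)R(\chi)-C(\chi)$. ∎

## 4 Limits of approximation

**Theorem 2.** *Consider a fixed tree in which every stage is optional.*

1. *At depth two, with prizes in $[0,1]$, it is NP-hard to compute $V$ to within an inverse polynomial in the input length.*
2. *At depth three, with prizes in $[-1,1]$, it is NP-hard to distinguish $V=0$ from $V$ being at least an inverse polynomial.*

The payoff of a polynomial-time policy can be estimated by simulation. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the running time in Theorem 1 cannot be polynomial in $1/\varepsilon$, and no polynomial-time policy guarantees a fixed fraction of $V$.

## 5 Discussion

**Choice among tests.** Lemma 2 allows menus of actions. It therefore gives an additive approximation scheme for selecting one of many independent alternatives, each investigated through a Markov decision process of bounded horizon with prizes in $[0,1]$. This covers the partial inspections of Aouad, Ji and Shaposhnik (2026), and boxes whose boundedly many attributes can be inspected in any order, when signals have finite support.

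**Scope.** The scheme is not practical, since its constants grow like a tower in a power of $1/\varepsilon$. It also needs the explicit list of states, which can be much longer than a parametric description of the signals. I do not treat menus of tests at unbounded depth.

## 6 Conclusion

Nested search admits an approximation scheme at every depth when inspection is optional and the tree is random. The index policy is no longer optimal, but it is what keeps errors from accumulating. Whether the dependence on $\varepsilon$ can be removed from the exponent remains open.

## Appendix

Symbols introduced inside a proof are local to it.

### Proof of Lemma 1

I use the one-step argument found in Vu et al. (2026). Take a nonterminal $s\in F$, and let $O$ be the highest capped value in $F\setminus\{s\}$, or zero if there is none. Then
$$\max\{O,M_s\}-\max\{O,\kappa_s\}=(M_s-\max\{O,\sigma_s\})^+.$$
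So inspecting $s$ raises $\Phi$ in expectation by at most $c_s$, and by exactly $c_s$ if $\sigma_s>0$ is the highest index. Stopping yields at most $\Phi(F)$, with equality when the index policy stops. Induction on the number of remaining states finishes the proof. ∎

### Proof of Lemma 2

"Bounded" means bounded by a function of $D$ and $\varepsilon$. Delete all actions that cost more than 1. I apply $O(D)$ transformations, each with two properties.

(i) The optimal payoff falls by $O(\varepsilon)$.

(ii) A policy for the new problem with payoff at least $-1$ converts efficiently into a policy for the old problem, with loss $O(\varepsilon)$.

Rescaling $\varepsilon$ then proves the lemma. I use three facts throughout.

- An optimal policy has expected cost at most 1, and a policy as in (ii) has expected cost at most 2.
- A policy that simulates another until it *aborts* loses at most the probability of aborting. For the analysis, the simulation continues with private coins.
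- Information that does not affect future outcomes does not change the optimum. In proving (i), the agent may thus see the old items.

Call a problem *$j$-reduced* if the following hold. The items of level at most $j$ form a catalogue of bounded size. There are a bounded set $\mathcal B$ of nonempty multisets of level-$j$ items and a number $\tau$ with $1/\tau$ bounded. Each action at level $j+1$ has a known distribution on $\mathcal B\cup\{\emptyset\}$, and it costs at least $\tau$ times the probability of a nonempty outcome.

Replace each prize $v$ by an item whose only action costs $1-v+\varepsilon$ and yields a unit prize, and renumber the levels. This loses $\varepsilon$ and gives a 0-reduced problem. If a problem is $j$-reduced and the initial item has level $j+1$, backward induction over a bounded set of configurations solves it. It remains to pass from $j$ to $j+1$.

**Step 1: Technologies.** Consider an action at level $j+1$ with cost $c$ and probability $p$ of a nonempty outcome. If $c\ge p$, delete it, since an outcome is worth at most 1. Otherwise it is equivalent to an *attempt* that succeeds with probability $p$. Only on success does the agent pay $c/p\in[\tau,1]$ and draw from the conditional distribution on $\mathcal B$.

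Round $c/p$ up to a multiple of $\tau\varepsilon$. Round the conditional probabilities down to multiples of $\tau\varepsilon/|\mathcal B|$, putting the remainder on $\emptyset$. The resulting payment and distribution form a *technology* $\theta$ from a bounded set $\Theta$. An optimal policy has at most $1/\tau$ successes in expectation, which gives (i). Discarding outcomes at random gives (ii).

An attempt can be weakened by randomizing. So an item of level $j+1$ is now described by the vector $(p_\theta)_{\theta\in\Theta}$ of its highest success probabilities. Its *weight* is $w=\max_\theta p_\theta$.

**Step 2: Filtering.** Set
$$\ell=\Big\lceil\frac1{\tau\varepsilon}\Big\rceil,\quad\gamma=\frac{\tau\varepsilon}{|\Theta|},\quad M=\frac{2\ell+4|\Theta|/\varepsilon}{\gamma},\quad\tau'=\frac{\varepsilon}{(2M+1)|\Theta|}.$$
Replace each action at level $j+2$ by one copy for each $U\subseteq\Theta$. In the list that this copy yields, erase coordinate $\theta$ of an item if $\theta\notin U$, or if the $\theta$-coordinates of the earlier items in the list sum to at least $M$. Charge a tax of $\tau'$ times the total weight that remains. Property (ii) is immediate.

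For (i), simulate an optimal policy of the old problem. Always let $U$ be the set of $\theta$ whose kept coordinates so far sum to less than $M$. Each such sum stays below $2M+1$, so the tax is at most $\varepsilon$.

Independently earmark each item for at most one technology, with probability $\gamma$ for each. Suppose the simulated policy attempts $\theta$ on an item. If the coordinate was kept and the item has no earmark, make the attempt. Otherwise decide the result by a coin. If the coin shows success, proceed as follows.

- If the coordinate was kept, abort.
- If it was erased, attempt $\theta$ on unused items earmarked for $\theta$ until one succeeds. Abort if none does.

The simulated run is independent of the earmarks and of the results on earmarked items. So the first kind of abort has probability at most $\gamma|\Theta|/\tau=\varepsilon$. The simulated run has more than $\ell$ successes with probability at most $\varepsilon$.

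Whenever a $\theta$-coordinate has been erased, the kept ones sum to at least $M$. Given the simulated run, the number of items earmarked for $\theta$ that would succeed is then a sum of independent indicators with mean at least $\gamma M\ge2\ell$. By Chebyshev's inequality, it is below $\ell$ with probability at most $4/(\gamma M)\le\varepsilon/|\Theta|$. This proves (i).

**Step 3: Pooling.** Let $\eta\le\tau'\varepsilon$ be a small reciprocal of an integer, fixed below. Leave the tax unchanged. Write each nonzero item as $wd$, and round the *direction* $d$ down to multiples of $\tau'\varepsilon$. The directions form a bounded set $\Delta$. If $w\ge\eta^2$, round $w$ down to a multiple of $\eta^3$. An optimal policy receives expected total weight at most $1/\tau'$, so these roundings lose at most $2\varepsilon$.

If $w<\eta^2$, call the item *small*. Replace it by a *token* $\eta d$ with probability $w/\eta$, and by nothing otherwise. Using the token, if there is one, whenever the item would have been used reproduces the same distribution of play. This proves (i).

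For (ii), create the tokens by private coins and keep the real small items in a stock for each direction. When $\theta$ is attempted on a token of direction $d$, withdraw items of total weight in $[\eta+\eta^2,\eta+2\eta^2]$ from that stock. Attempting $\theta$ on them until the first success succeeds with probability at least
$$1-e^{-(\eta+\eta^2)d_\theta}\ge\eta d_\theta.$$
Doing so with a suitable probability reproduces the token exactly. If the stock has weight below $\eta+\eta^2$, there is a *shortage*. Then toss a coin and abort on success, which has probability at most $\eta$.

Fix $d$. Let $S_t$ be the total weight of small items and $n_t$ the number of tokens received by time $t$. Let $k$ be the number of shortages. At the last shortage,
$$S_t-(\eta+2\eta^2)(n_t-k)<\eta+2\eta^2.$$
Hence $\eta k\le\eta+\sup_t(\eta n_t-S_t)^++2\eta^2n_\infty$. The tax gives $\mathbb E[\eta n_\infty]=\mathbb ES_\infty\le2/\tau'$. The martingale $\eta n_t-S_t$ has variance at most $\eta\,\mathbb ES_\infty$. By Doob's inequality,
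$$\mathbb E[\eta k]\le\eta+2\sqrt{2\eta/\tau'}+4\eta/\tau'.$$
Choose $\eta$ to make this at most $\varepsilon/|\Delta|$. This proves (ii).

**Step 4: Estimation.** The items of level $j+1$ now form a bounded catalogue. Each action at level $j+2$ costs, in expectation, at least $\tau'\eta^2$ times the expected number of items it yields. Replace every list of more than $1/(\tau'\eta^2\varepsilon)$ items by $\emptyset$. By Markov's inequality this loses at most $\varepsilon$, and it leaves a bounded set of multisets.

Estimate the expected cost and the distribution of each action by sampling, to inverse polynomial accuracy. Raise the estimated costs by a comparable amount to preserve their lower bound. A play contains $O(n)$ actions, so polynomially many samples ensure that every policy's payoff changes by at most $\varepsilon$. This includes the effect of failed estimates. The problem is now $(j+1)$-reduced. ∎

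### Proof of Lemma 3

Inspect unmarked states as soon as they are available. Inspecting a marked state then reveals a random *bundle* of marked states with independent subtrees. For a bundle $b$, define $V(b)$ and $P(b)$ as if search started from $b$. Then $V(b)\le P(b)$. Also, $P(b)$ can be computed exactly by multiplying and averaging distribution functions up the tree.

I prove the claim for every initial bundle $b$, by induction on $D$. It is trivial if $D=0$ or $P(b)=0$. Let $\delta=\varepsilon/(10D)$. For a later bundle $a$, the induction supplies a policy with payoff
$$\hat V(a)\ge V(a)-\delta P(a)-\zeta/(2N).$$

Draw $i$ uniformly from $\{0,\dots,\lceil1/\delta\rceil-1\}$ and put $T=\delta^{-i}P(b)$. Call $a$ *low* if $P(a)\le T$, *high* if $P(a)>T/\delta$, and *middle* otherwise. The initial bundle is low. In Steps 1 and 3, I count only bundles all of whose predecessors are low.

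**Step 1: High bundles rarely coexist.** Below a low bundle, a high bundle is present with probability at most $\delta$. Indeed, once one is found, the conditional expected highest claim value exceeds $T/\delta$.

Given that a particular high bundle is present, any other lies below a different member of one of its at most $D$ predecessors. These subtrees are independent of the path to the given bundle. So another is present with probability at most $D\delta$.

Let $S$ be the sum of $P(a)$ over the high bundles present, and let $E$ be the event that there are at least two. Then $\mathbb E[S1_E]\le D\delta\,\mathbb ES$ and $\mathbb E[S1_{E^c}]\le P(b)$. It follows that $\mathbb ES\le2P(b)$.

**Step 2: A cash problem.** Modify the problem so that middle bundles are discarded and each high bundle $a$ is exchanged at once for cash $\hat V(a)$. Follow an optimal policy of the original problem, simulating it inside the bundles removed.

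That policy earns at most $V(a)$ in expectation inside a high bundle $a$. The state it claims lies below at most $D$ bundles, each of which is middle for at most one $i$. On average over $i$, the cash problem is therefore worth at least
$$V(b)-(D+2)\delta P(b)-\zeta/2.$$

To solve it, define recursively
$$e_s=\mathbb E\Big[\text{cash from }s+\sum_{u\text{ in a low bundle revealed by }s}\phi_u\Big],\quad\phi_s=(e_s-c_s)^+,\quad\tilde c_s=(c_s-e_s)^+,$$
with $\phi_s=0$ at terminal states. By telescoping, the payoff of any policy equals the expectation of
$$\sum_{s\in b}\phi_s+(m-\phi)_{\text{claimed}}-\sum_{\text{inspected}}\tilde c_s-\sum_{\text{left available, unclaimed}}\phi_s .$$
A state with $\phi_s>0$ has $\tilde c_s=0$. So the last sum can be removed for free by inspecting such states just before claiming.

It thus suffices to solve the problem with costs $\tilde c_s$, claim values $(m_s-\phi_s)^+\le T$, and no cash. After division by $T$, this is a layered problem. A claim is a free action leading, through dummy items, to a prize. Since $T/P(b)$ is bounded, Lemma 2 solves it to within $\delta P(b)$.

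I estimate the numbers $e_s$ from the bottom up by simulating the inductive policies. Errors act as perturbations of the costs $c_s$, so polynomially many samples keep the total loss below $\zeta/2$. Simulations are nested only $D$ deep.

**Step 3: Removing the cash.** Run this policy, setting high bundles aside. If there are none, make its claim. Otherwise run the inductive policy on the first of them. Relative to the cash problem, this loses at most
$$\mathbb E[S1_E]+T\Pr(\text{some high bundle is present})\le(2D+1)\delta P(b).$$
The total loss is at most $(3D+4)\delta P(b)+\zeta\le\varepsilon P(b)+\zeta$. ∎

### Proof of Lemma 4

Write $\mu_s=\mu(s|r)$, $\theta=\varepsilon\beta^{K+1}$ and $\xi'=\xi/6$. Mark $r$, the heads and the exits. Each path has at most $D$ marked states, with $D$ depending only on $\varepsilon$.

Take nonnegative weights $\hat c_s$ on heads and $\hat m_s$ on heads and exits, with total 1. Use them as the only costs and claim values in the truncated tree. Let $\hat V$ be the resulting optimum and $\hat P$ the expected highest claim value.

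**Step 1: A valid inequality.** With the truncated tree held fixed, the targets $t_s(z')$ are linear in $z'$. Put
$$L(z')=\sum\mu_s\hat m_st_s(z')-\sum\mu_s\hat c_sx'_s.$$
Every reduced form satisfies $L(z')\le\hat Vx'_r$.

This is trivial if $x'_r=0$. Otherwise, run the corresponding policy conditional on its inspecting $r$, simulating everything outside the truncated tree. If it claims below an exit, claim that exit. If it claims a passive state, walk down through best states to a head or exit and claim that. The walk is free, so the payoff is $L(z')/x'_r$.

**Step 2: A near-optimal response.** With probability $1-\theta$, use Lemma 3 with accuracy $\theta/D$ and additive error $\xi'$. With probability $\theta$, draw $j$ uniformly from $\{1,\dots,D\}$. Inspect everything that precedes the $j$-th marked state on each path, and claim the best such state. This branch earns at least $\hat P/D-\sum\mu_s\hat c_s$. The mixture therefore earns at least
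$$(1-\theta)\hat V-\theta\sum\mu_s\hat c_s-\xi'.$$

Define its *slacks*, which lie in $[-1,1]$, by
$$\mu_s\big((1-\theta)x_s/x_r+\theta\big)-\Pr(\text{inspect }s)\quad\text{for heads},$$
$$\Pr(\text{claim }s)-(1-\theta)\mu_st_s/x_r\quad\text{for heads and exits}.$$
Their average under the weights $(\hat c,\hat m)$ is at least $(1-\theta)(\hat V-L(z)/x_r)-\xi'$.

**Step 3: Updating the weights.** Estimate the slacks to within $\xi'$ by simulation, rounding to a fixed grid. If their estimated weighted average is below $-4\xi'$, then $\hat V<L(z)/x_r-2\xi'$. Choose a multiple $\bar V$ of $\xi'$ in $[L(z)/x_r-2\xi',L(z)/x_r)$ and return the cut $L(z')\le\bar Vx'_r$.

Otherwise update the weights multiplicatively and repeat. For vectors in $[-1,1]^n$, after $O(\xi'^{-2}\log n)$ rounds the time average of each coordinate is at least the time average of the weighted averages, less $\xi'$ (Arora, Hazan and Kale, 2012). The weights have polynomial encoding length, uniformly in $z$.

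If no cut is found, the uniform mixture of the responses has all slacks at least $-\xi$. This gives the bound on claims. Since $\theta\le\varepsilon x_s/x_r$ for inner $s$, it also gives the bound on inspections of heads, with factor $1+\varepsilon$.

A passive state $s$ is inspected only if $u$ is, where $u$ is its nearest ancestor that is a head or equals $r$. Since $x_u\le(1+\varepsilon)x_s$ and $\mu_s\le\mu_u$, the bound for $s$ follows. ∎

### Proof of Lemma 5

Fix a level $a>0$. Call an inner state $v$ *closed* if $\sigma_v\le a$ or $v=r$. For closed $v$, let $L_v$ be the set of exits with $w_s>a$ whose nearest closed ancestor is $v$. An exit is a *hit* if it is present and its box contains $w_s$.

By Definition 1, $M_v>a$ exactly when $L_v$ contains a hit. If this happens and $v$ is inspected, the first uninspected state on the path to the hit has capped value above $a$, so $Z>a$. Hence
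$$\Pr(w_W>a\ge Z)\le\sum_{v\text{ closed}}\Pr(W\in L_v,\ M_v\le a). \tag{A1}$$

Fix a closed $v$. Let $h=h_v(a)$ be the probability that $M_v>a$, given that $v$ is present. Order the exits from left to right by depth-first search. For $s\in L_v$, let $g_s$ be the probability, given that $s$ is present, that $L_v$ has no hit to the left of $s$. Given that $s$ is present, the exits on its left are independent of those on its right.

**Case 1: Exits with $g_s>\delta_v$.** Decomposing by the leftmost hit gives $\sum_{s\in L_v}\mu(s|v)p_sg_s=h$. So $W$ is such an exit with probability at most $\mu(v|r)\,\omega h/\delta_v$.

**Case 2: Exits with $g_s\le\delta_v$.** Condition on $v$ being present, and let $E$ be the event that some such exit is present. Conditioning further on the rightmost one shows that $\Pr(M_v\le a\mid E)\le\delta_v$. Hence $h\ge(1-\delta_v)\Pr(E)$ and
$$\Pr(E,\ M_v\le a)\le2\delta_vh.$$
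If $W\in L_v$, then $v$ was inspected. That decision is independent of the draws at and below $v$. So these exits contribute at most $\mu(v|r)x'_v\cdot2\delta_vh$.

The term for $v$ in (A1) is thus at most $\mu(v|r)(2\delta_vx'_v+\omega/\delta_v)h_v(a)$. Now integrate over $a$. The left side gives $\mathbb E(w_W-Z)^+$. For $v\ne r$,
$$\int_{\sigma_v}^\infty h_v(a)\,da=\mathbb E(M_v-\sigma_v)^+\le c_v.$$
For $r$, the integral over all $a>0$ is $H$, and $x'_r=1$. ∎

### Proof of Lemma 6

I use induction on the size of the subtree. Note that $G_r(\lambda)>0$ forces $x_r\ge q_r>0$. Apply Lemma 4 with $\xi=\zeta/(12N^2)$. If this call or a recursive one returns a cut, return it.

**Step 1: The exits.** For an exit with $G_s(\lambda)>0$, put
$$w_s=\frac{(1-\varepsilon)G_s(\lambda)}{\alpha q_s}\le1,\qquad p_s=\frac{\alpha\varepsilon q_s}{x_s}\le1 .$$
For other exits put $w_s=p_s=0$. In the first case, $G_s(\lambda+w_s)=\varepsilon G_s(\lambda)>0$. By induction, there is a policy $\chi_s$ whose payoff at price $\lambda+w_s$ is at least $\varepsilon G_s(\lambda)/x_s\ge p_sw_s$.

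The *index phase* follows the index policy of the auxiliary instance, with one change. When exit $s$ is selected, it runs $\chi_s$. It stops if $\chi_s$ makes a claim and discards $s$ otherwise.

From any set $F$ of available states, the index phase earns at least $\Phi(F)$ at price $\lambda$. This follows by induction. Steps at inner states are covered by the proof of Lemma 1. When exit $s$ has the highest index, $\Phi':=\Phi(F\setminus\{s\})\le w_s$. If $\chi_s$ claims with probability $p$, the phase earns at least
$$p_sw_s+pw_s+(1-p)\Phi'\ \ge\ p_sw_s+(1-p_s)\Phi'=\Phi(F).$$

**Step 2: The policy.** Inspect $r$. With probability $\varepsilon$, start the index phase at once, which earns at least $H$.

Otherwise run the policy of Lemma 4. Suppose it wants to claim $s$, where $t_s>0$. With probability $\tilde y_s/t_s$, stop, claiming $s$ if $m_s>\lambda$. With the remaining probability $q_s/t_s$, which arises only at exits, name $s$ and start the index phase. In all other cases stop.

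**Step 3: The payoff.** Write $\mu_s=\mu(s|r)$, $\bar x_s=x_s/x_r$ and
$$A_1=\frac1{x_r}\sum_{s\ne r\text{ inner or exit}}\mu_sy_s(m_s-\lambda)^+,\qquad A_2=\frac{1-\varepsilon}{\alpha x_r}\sum_{\text{exits}}\mu_sG_s(\lambda)^+ .$$
Consider the second branch of the policy. By Lemma 4 and (2), its direct claims yield at least $(1-\varepsilon)A_1-N\xi$.

For the analysis, ignore exits with $w_s=0$, and ignore other named exits at random until $\Pr(W=s)\le\mu_sq_s/x_r$. We still have $\mathbb Ew_W\ge(1-\varepsilon)A_2-N\xi$. Since $\Phi\ge0$, the index phase yields at least $\mathbb Ew_W-\mathbb E(w_W-Z)^+$.

Exits have $x_s<\eta_r$, so Lemma 5 applies with $\omega=2\eta_r/(\varepsilon x_r)$. I choose $\delta_v$ as follows.

- If $x_v\ge\eta_r/\beta$, which includes $v=r$, take $\delta_v=\varepsilon^2$. Then $\omega/\delta_v\le2\varepsilon^2\bar x_v$.
- Otherwise $v$ is borderline. Take $\delta_v=1/2$, so that $\omega/\delta_v\le4\bar x_v/\varepsilon$.

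Add the cost of inspecting $v\ne r$ to its term in Lemma 5. The coefficient of $\mu_vc_v$ is at most $(1+2\varepsilon^2)x'_v+2\varepsilon^2\bar x_v$ in the first case and $2x'_v+4\bar x_v/\varepsilon$ in the second. By Lemma 4, in both cases the total for $v$ is at most $\mu_vc_v\tau_v\bar x_v+2\xi$.

The term for $r$ is at most $4\varepsilon^2H$, which the first branch more than repays. The payoff at price $\lambda$ is therefore at least
$$(1-\varepsilon)^2(A_1+A_2)-\sum_{v\text{ inner}}\mu_v\tau_vc_v\bar x_v-\frac{\zeta}{3N}.$$
Since $(1-\varepsilon)^3\ge\alpha$, this is at least $G_r(\lambda)/x_r$.

**Step 4: Running time.** Each state is the root of at most one recursive call. The new price is $\lambda+w_s=\varepsilon\lambda+(1-\varepsilon)G_s(0)/(\alpha q_s)$, so encoding lengths grow only additively. Each positive index is the ratio of the payoff of a deterministic policy to its claim probability, so it has polynomial length as well. ∎

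### Proof of Theorem 2

Take a directed graph on $\{1,\dots,n\}$, with $n$ large and no loops. Let $e_{ji}=1$ if $j\to i$ is an arc and $e_{ji}=0$ otherwise. Let $A$ be the largest number of forward arcs in an ordering of the vertices. Computing $A$ is NP-hard (Karp, 1972).

**Step 1: The instance.** Put $p=n^{-6}$, $q=n^{-11}$, $h=0.01/(n+1)$ and $g=0.01/(n+2)$. For $0\le k\le n+1$, put $\lambda_k=0.4+kh$ and
$$\psi_k=1-\lambda_k+g\sum_{l=0}^{n+1}(\lambda_l-\lambda_k)^+\in[0.59,0.601].$$
The root has the following children.

- Box $B$ costs $0.1$ and contains 0 or 1 with equal probability.
- Node $j$, for each vertex $j$, costs $p(\lambda_j/2-0.11)\ge0.09p$ and shows a *hit* with probability $p$.

Node $j$ has two boxes below it. The first is free and contains $\lambda_j$ after a hit and 0 otherwise. The second, $D_j$, costs $d_j=q(1.14-\psi_j)\ge0.539q$. Its independent prize $Y_j$ equals 1 with probability $q$, equals $\lambda_k$ with probability
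$$qg\big(1+\tfrac12(e_{j,k-1}-2e_{jk}+e_{j,k+1})\big),$$
and is 0 otherwise. Then $\Pr(Y_j>0)=1.01q$. Summation by parts gives, for $1\le i\le n$,
$$\mathbb E(Y_j-\lambda_i)^+-d_j=q\big(\psi_i+\psi_j-1.14+\tfrac12gh\,e_{ji}\big)>0. \tag{A2}$$

**Step 2: The problem without the $D_j$.** Let $J$ be its value function, and let $y$ be the best known prize.

If $y\in[0.4,0.41]$, inspecting a further node loses at least $0.08p$. It is then optimal to inspect $B$ if this has not been done, for a value of $0.4+y/2$, and to stop. If $y=1$, it is optimal to stop.

Suppose $y=0$, $B$ is uninspected and $k$ nodes remain. Inspecting them in any order until a hit, and claiming $B$ uninspected if there is none, gives
$$J_k=0.51p+(1-p)J_{k-1},\qquad J_0=1/2.$$
For $k\ge1$, stopping loses at least $0.01p$. Inspecting $B$ yields less than $0.45$.

In all these situations, every suboptimal action loses at least $0.01p$.

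**Step 3: Restoring the $D_j$.** At any history, these boxes add at most $2nq<0.01p$ to the value of any action. So a deterministic optimal policy takes only actions that are optimal in Step 2, together with inspections of the $D_j$. Its payoff is $J_n$ plus the expected sum of the *gains* from those inspections. Here the gain is the expected increase in $J$ less $d_j$.

When $J\ge1/2$, the gain is at most $0.505q-d_j<0$. Inspections made after some positive $Y_j$ has been seen contribute $O(n^2q^2)$. In the only remaining case, the first hit occurred at some node $i$ and $B$ was found empty. The gain is then (A2), and $D_j$ is available exactly when $j=i$ or $j$ was inspected before $i$.

For a given order, the first hit occurs at $i$ with probability $p-O(np^2)$. Inspecting the available $D_j$ until a positive prize appears collects all these gains, up to $O(n^2q^2)$. The sum of $\psi_i+\psi_j-1.14$ over the available pairs does not depend on the order. Therefore
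$$V=J_n+\frac{pq}{2}\sum_{j\le i}(\psi_i+\psi_j-1.14)+\frac{pqgh}{4}A+O(n^3p^2q+n^2q^2).$$
The coefficient of $A$ is of order $n^{-19}$, and the error is $O(n^{-20})$. This proves part 1.

**Step 4: Part 2.** Place this instance below a new node of cost $c$ that reveals a fair coin. On tails, every prize is $-1$. No box is worth claiming before the new node is inspected, so the new optimum is $(V/2-c)^+$.

Given an integer $A_0$, let $2c$ be the expression for $V$ above with $A=A_0-1/2$ and without the error term. The new optimum is zero if $A<A_0$ and is $\Omega(n^{-19})$ otherwise. ∎
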